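\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\n}{\nonumber \\}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fs}{\mathsf{f}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{2cm}

\begin{center}
{\Large Exact DLCQ of Lie 3-algebra Model of M-theory\\[3mm]
and Eleven-dimensional Supergravity}
\end{center}

\vspace{2cm}

\begin{abstract}
\noindent
In arXiv:1110.2969, the Lie 3-algebra model of M-theory on a light-like circle was shown to approach BFSS matrix theory as the boost parameter $T$ goes to infinity. We determine the model at finite $T$, without omitting any term of the action. We show that a polynomial canonical transformation maps it to matrix theory on a plane wave, and that the equivalence survives quantization. The four-form, the gravitino and the metric of the wave are explicit polynomials in the singlet fermion of the 3-algebra. We also show that the supersymmetry of the model forces this wave to solve the full nonlinear equations of eleven-dimensional supergravity. The deviation from flat BFSS matrix theory is of order $T^{-4}$, and no polynomial canonical transformation removes it.
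\end{abstract}

\vfill
\end{titlepage}

\section{Introduction}

The discrete light-cone quantization (DLCQ) of M-theory in flat space is described by BFSS matrix theory with matrices of finite size \cite{BFSS, DLCQ}. On a plane wave the matrix theory acquires mass terms and a cubic term \cite{BMN, CLP, Bonelli, SY}, and its linear couplings to all fields of eleven-dimensional supergravity are known \cite{TVR, DNP}. These facts give two tests of a proposed formulation of M-theory. Its DLCQ should be matrix theory, and any background that it generates should solve the supergravity equations.

The Lie 3-algebra model was proposed by Sato \cite{MModel}. Its action is the zero-dimensional reduction of the BLG action \cite{BL, Gustavsson}. In \cite{Sato} he chose the Lorentzian 3-algebra \cite{Lorentz, HIM}, studied the supersymmetry, and obtained BFSS matrix theory in the limit where a boost parameter $T$ is infinite. Terms of relative order $1/T$ were dropped. In addition to the matrices, the model has eight bosonic variables $x_0^I$ and sixteen fermionic variables $\psi_0$, which are gauge singlets. All couplings of $\psi_0$ are among the dropped terms.

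The sector $\psi_0=0$ is well understood. There the mechanism of \cite{MP} turns the Lorentzian BLG model into super Yang-Mills theory exactly \cite{HIM, EMP}. This has been extended to torus compactifications and to more general 3-algebras \cite{HMS, dMFMR}, and related reductions to the IIB and BFSS models are given in \cite{DSS, Sato3}. In the zero-dimensional model, however, $\psi_0$ is an integration variable and no constraint sets it to zero. Honma, Iso, Sumitomo and Zhang \cite{HISZ} wrote the three-dimensional action with $\psi_0 \neq 0$ and noted that a generic fixed value of the singlets breaks all supersymmetries. Tomino \cite{Tomino} kept the singlet fermion in a model with a four-dimensional target space. As far as we know, the $\psi_0$ couplings have not been given an eleven-dimensional meaning.

In this paper we keep all of these couplings and show that the model passes both tests at finite $T$. For each value of the singlets in the open domain (\ref{domain}) below, the compactified model is equivalent to the $u(n)$ matrix quantum mechanics
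\begin{equation}
H_{\rm wave}=H_{\rm BFSS}+\tr\Bigl(\frac16 f_{pqr}X_p[X_q,X_r]+\frac{i}{48}f_{pqr}\lambda\sigma_{pqr}\lambda
+i\lambda\rho_pX_p+\frac12 h_{pq}X_pX_q\Bigr), \label{Hwave}
\end{equation}
whose time-dependent couplings satisfy
\begin{equation}
\sigma_p\rho_p=0, \qquad h_{pp}=\frac{1}{12}f_{pqr}f_{pqr}. \label{sugra}
\end{equation}
Here $p,q,r=1,\dots,9$ and $\sigma_p$ are $SO(9)$ gamma matrices. The Hamiltonian (\ref{Hwave}) describes matrix theory on a plane wave, and (\ref{sugra}) are the gravitino equation and the Einstein equation for that wave. The equivalence consists of a change of the time variable and a canonical transformation that is polynomial in the matrices and in time. The result of \cite{Sato} is the limit $T\to\infty$, in which the wave disappears.

In section two, we derive the exact Hamiltonian at finite $T$. In section three, we derive (\ref{sugra}) from the supersymmetry and compute $f$, $\rho$ and $h$. In section four, we construct the equivalence, classically and quantum mechanically, and show that the wave cannot be transformed away.

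\section{Hamiltonian at Finite Boost}

With the Lorentzian 3-algebra, the action of the model is \cite{Sato}
\begin{align}
S=\Tr\Bigl(&-\frac14(x_0^K)^2[x^I,x^J]^2+\frac12(x_0^I[x_I,x^J])^2
-\frac12(x_0^Ib_\mu+[a_\mu,x^I])^2-\frac12E^{\mu\nu\rho}b_\mu[a_\nu,a_\rho] \n
&+i\bar\psi_0\Gamma^\mu b_\mu\psi-\frac i2\bar\psi\Gamma^\mu[a_\mu,\psi]
+\frac i2x_0^I\bar\psi\Gamma_{IJ}[x^J,\psi]-\frac i2\bar\psi_0\Gamma_{IJ}[x^I,x^J]\psi\Bigr), \label{action}
\end{align}
where $\mu=0,1,2$ and $I=3,\dots,10$. The structure constants and the gamma matrices are real, the signature is mostly plus, $E^{012}=1$ and $\bar\psi=\psi^T\Gamma^0$. Both $\psi$ and $\psi_0$ have $\Gamma_{012}=1$, so that $E^{\mu\nu\rho}\Gamma_\rho=-\Gamma^{\mu\nu}$ on them. The gauge transformations are
\begin{equation}
\delta x^I=[u,x^I]+x_0^Iv,\quad \delta\psi=[u,\psi]+\psi_0v,\quad
\delta a_\mu=[u,a_\mu],\quad \delta b_\mu=[u,b_\mu]-[a_\mu,v], \label{gauge}
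\end{equation}
and the dynamical supersymmetry transformations, with $\Gamma_{012}\epsilon=-\epsilon$, are
\begin{align}
&\delta x^I=i\bar\epsilon\Gamma^I\psi,\qquad \delta x_0^I=i\bar\epsilon\Gamma^I\psi_0,\qquad \delta\psi_0=0,\n
&\delta\psi=-(x_0^Ib_\mu+[a_\mu,x^I])\Gamma^\mu\Gamma_I\epsilon-\frac12x_0^I[x^J,x^K]\Gamma_{IJK}\epsilon,\n
&\delta a_\mu=i\bar\epsilon\Gamma_\mu\Gamma_I(x_0^I\psi-\psi_0x^I),\qquad
\delta b_\mu=i\bar\epsilon\Gamma_\mu\Gamma_I[x^I,\psi]. \label{susy}
\end{align}
We take two facts from \cite{BL, Sato}, where they are stated for any metric Lie 3-algebra. The action is invariant under (\ref{susy}). On solutions, two such transformations commute into (\ref{gauge}) with
\begin{equation}
u=\alpha^\mu a_\mu+2\alpha_{IJ}x_0^Ix^J,\qquad v=\alpha^\mu b_\mu+\alpha_{IJ}[x^I,x^J], \label{closure}
\end{equation}
where the constants $\alpha^\mu$ and $\alpha_{IJ}$ are bilinear in the two parameters.

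Compactification on a circle in the direction $(k_\mu,k^I)$ replaces the matrices by operators on a dual circle \cite{Taylor},
\begin{equation}
a_\mu=k_\mu\partial_\tau+a_\mu(\tau),\qquad x^I=k^I\partial_\tau+x^I(\tau),\qquad \Tr=\int d\tau\,\tr . \label{compact}
\end{equation}
The functions $a_\mu(\tau)$, $x^I(\tau)$, $b_\mu(\tau)$ and $\psi(\tau)$ take values in $u(n)$ with $n\geq2$, and $\tr$ denotes a positive invariant form. The singlets do not depend on $\tau$. The two facts above still apply, because (\ref{compact}) amounts to building the 3-algebra on an affine Lie algebra \cite{HMS}, whose central component drops out of (\ref{action}).\footnote{As in \cite{Sato}, we let $b_\mu$ range over all of $u(n)$. To cover this case, apply the two facts to affine $su(n+1)$ and restrict to $u(n)\subset su(n+1)$. The restriction is consistent because $u(n)$ is the fixed set of an involution.} The $\partial_\tau$ components of (\ref{susy}) give $\delta k^I=0$ and $\delta k_\mu=-i\bar\epsilon\Gamma_\mu\Gamma_I\psi_0k^I$. Thus the supersymmetry moves the parameters
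\begin{equation}
z=(x_0^I,\psi_0,k_\mu),
\end{equation}
and we must treat them as a family. We work on the open domain
\begin{equation}
x_0\neq0,\qquad k_0>0,\qquad k^\mu k_\mu+(x_0^I)^2(k^J)^2-(x_0^Ik^I)^2<0. \label{domain}
\end{equation}

Let us locate the DLCQ of \cite{Sato} in this family. The replacement $(x,\psi,b,x_0,\psi_0)\to(x/T,\psi/T,b/T^2,Tx_0,T\psi_0)$ multiplies (\ref{action}) by $T^{-2}$. We keep this constant outside the action, where it plays the role of $1/\hbar$. The boosted variables of \cite{Sato} then read
\begin{align}
&a_0=\frac{\hat x^--T^{-2}\hat x^+}{\sqrt2},\qquad x^{10}=\frac{\hat x^-+T^{-2}\hat x^+}{\sqrt2},\qquad \psi_0=T^{-2}\hat\psi_0,\n
&x_0^i=T^{-2}\hat x_0^i,\qquad x_0^{10}=\frac{-\bar x_0^-+T^{-2}\hat x_0^-+T^{-4}\hat x_0^+}{\sqrt2}, \label{boost}
\end{align}
where $i=3,\dots,9$. The hatted variables, the remaining matrices and the constant $\bar x_0^-\neq0$ are held fixed. Only $\hat x^-$ contains $\partial_\tau$, so we can normalize $\tau$ such that $k_\mu=(1,0,0)$ and $k^I=\delta^I_{10}$. The condition (\ref{domain}) becomes $x_0\neq0$ and $(\hat x_0^i)^2<T^4$. It holds for all sufficiently large finite $T$.

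We first eliminate $b_\mu$, as was done in three dimensions in \cite{HIM, HISZ}. By an $SO(8)$ rotation that locally depends smoothly on $x_0$, we set $x_0^I=g\delta^I_{10}$ with $g>0$. With $M=(\mu,i)$, we define
\begin{align}
&A_M=(a_\mu,gx^i),\qquad F_{MN}=[A_M,A_N],\qquad \gamma^M=(\Gamma^\mu,\Gamma^i\Gamma^{10}),\n
&Y=gx^{10},\qquad B_\mu=g^2b_\mu+[a_\mu,Y],\qquad \lambda=g\psi,\qquad \theta=\psi_0/g .
\end{align}
The Jacobi identity gives $E^{\mu\nu\rho}\Tr([a_\mu,Y]F_{\nu\rho})=0$, and the action becomes
\begin{align}
g^2S=\Tr\Bigl(&-\frac14F_{ij}^2-\frac12F_{\mu i}^2-\frac12B_\mu^2
+B_\mu\bigl(i\bar\theta\Gamma^\mu\lambda-\tfrac12E^{\mu\nu\rho}F_{\nu\rho}\bigr)\n
&-\frac i2\bar\lambda\gamma^M[A_M,\lambda]-\frac i2\bar\theta\Gamma^{ij}\lambda F_{ij}-i\bar\theta\gamma^M\lambda[A_M,Y]\Bigr).
\end{align}
The parameter $v$ shifts $Y$ by $g^2v$. We fix it by the algebraic condition $Y=cA_0$ with $c=gk^{10}/k_0$, whose two sides have the same $\partial_\tau$ component. We eliminate $B_\mu$ and use $\gamma^M\gamma^NF_{MN}=\Gamma^{\mu\nu}F_{\mu\nu}-\Gamma^{ij}F_{ij}$. The result is
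\begin{equation}
g^2S=\Tr\Bigl(-\frac14F_{MN}^2-\frac i2\lambda\sigma^M[A_M,\lambda]-i\lambda\sigma^M\eta^NF_{MN}
+\frac12(i\lambda\zeta^\mu)(i\lambda\zeta_\mu)\Bigr), \label{tenD}
\end{equation}
where
\begin{equation}
\sigma^M=\Gamma^0\gamma^M=(-1,\sigma_p),\qquad \eta^N=\frac12\gamma^N\theta-c\,\delta^N_0\theta,\qquad \zeta^\mu=\sigma^\mu\theta. \label{eta}
\end{equation}
On the spinors with $\Gamma_{012}=1$, the $\sigma_p$ are real symmetric $16\times16$ matrices with $\{\sigma_p,\sigma_q\}=2\delta_{pq}$. We omit the transposition sign in spinor bilinears.

The action (\ref{tenD}) is $SO(1,9)$ covariant if $\eta^N$ is transformed as a vector-spinor and $\zeta^0,\zeta^1,\zeta^2$ as three spinors dual to $\lambda$. The $\partial_\tau$ component of $A_M$ is $K_M=(k_\mu,gk^i)$, which is timelike by (\ref{domain}). We boost it to $(K,0,\dots,0)$ and then substitute
\begin{equation}
A_M\to sA_M,\quad \lambda\to s^{3/2}\lambda,\quad (\eta,\zeta)\to s^{1/2}(\eta,\zeta),\qquad s^3=\frac{g^2}{K},\quad e=\frac sK. \label{rescale}
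\end{equation}
From now on $\eta$ and $\zeta$ denote the boosted and rescaled spinors. The action is $e$ times the right-hand side of (\ref{tenD}), with $A_0=e^{-1}(\partial_\tau+\mathcal A(\tau))$ and $A_p=X_p(\tau)$. Let
\begin{equation}
\kappa=-\frac23\eta^0,\qquad \xi_p=\frac12\sigma_p\kappa-\eta_p .
\end{equation}
The Legendre transformation gives the one-form $\tr(P_pdX_p+\frac i2\lambda d\lambda)$, the Gauss law
\begin{equation}
\cG=[X_p,P_p]-\frac i2[\lambda_\alpha,\lambda_\alpha]=0,
\end{equation}
and the Hamiltonian
\begin{equation}
H=e\tr\Bigl(\frac12\bigl(P_p+i\lambda(\xi_p+\sigma_p\kappa)\bigr)^2+\frac14F_{pq}^2+\frac i2\lambda\sigma_p[X_p,\lambda]
+i\lambda\sigma_p\eta_qF_{pq}-\frac12(i\lambda\zeta^\mu)^2\Bigr).
\end{equation}
Next we make the substitution
\begin{equation}
\lambda\to\lambda+\xi_pX_p,\qquad
P_p\to P_p-i\lambda\xi_p-\frac i2(\xi_q\xi_p+\xi_p\sigma_q\kappa+\xi_q\sigma_p\kappa)X_q . \label{shift}
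\end{equation}
It changes the one-form by an exact form and leaves $\cG$ unchanged. We arrive at
\begin{align}
H=e\tr\Bigl(&\frac12(P_p+i\lambda\sigma_p\kappa+\Omega_{pq}X_q)^2+\frac14F_{pq}^2+\frac i2\lambda\sigma_p[X_p,\lambda]
+\frac i2\lambda\sigma_{pq}\kappa F_{pq}\n
&+\frac16f_{pqr}X_pF_{qr}-\frac12(i\lambda\zeta^\mu+i\xi_p\zeta^\mu X_p)^2\Bigr), \label{H}
\end{align}
where
\begin{equation}
\Omega_{pq}=\frac i2(\xi_q\xi_p+\xi_q\sigma_p\kappa-\xi_p\sigma_q\kappa),\qquad
f_{pqr}=\frac{3i}{4}\kappa\sigma_{pqr}\kappa-3i\eta_{[p}\sigma_q\eta_{r]} . \label{flux}
\end{equation}
Brackets on indices have unit weight, and $\Omega_{pq}$ is antisymmetric. No approximation has been made in (\ref{H}).

\section{Supersymmetry and Supergravity Equations}

In this section we show that the supersymmetry ties the couplings in (\ref{H}) together. It is familiar that supersymmetry relates one field equation to the next, and that it restricts deformations of matrix theory \cite{BMN, CLP, Bonelli, DNP}. Here we do not require any dynamical supersymmetry to be unbroken at fixed $z$. We use only its action on the family.

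Our Poisson bracket of even functions is
\begin{equation}
\{Z,Z'\}=\tr\Bigl(\frac{\partial Z}{\partial X_p}\frac{\partial Z'}{\partial P_p}-\frac{\partial Z}{\partial P_p}\frac{\partial Z'}{\partial X_p}+iZ'_\lambda Z_\lambda\Bigr),
\end{equation}
where $Z_\lambda$ is defined by $\delta Z=i\tr(\delta\lambda\,Z_\lambda)$. We introduce
\begin{align}
&H_0=\tr\Bigl(\frac12P_p^2+\frac14F_{pq}^2+\frac i2\lambda\sigma_p[X_p,\lambda]\Bigr),
&&Q(\ve)=i\tr\lambda\Bigl(\sigma_pP_p+\frac12\sigma_{pq}F_{pq}\Bigr)\ve,\n
&J(\omega)=\omega_{pq}\tr\Bigl(P_pX_q+\frac i8\lambda\sigma_{pq}\lambda\Bigr),
&&W(\chi)=i\tr(\lambda\chi_pX_p),
\end{align}
with $\omega$ antisymmetric. Here $H_0=H_{\rm BFSS}$, and $J$ generates $SO(9)$. The standard algebra \cite{dWHN, BSS} is
\begin{equation}
\{Q(\ve),H_0\}=\tr(\Lambda\cG),\qquad \{Q(\ve),Q(\ve')\}=2i\ve'\ve\,H_0+\tr(\Lambda'\cG), \label{BFSSalg}
\end{equation}
where $\Lambda$ is linear in $\lambda$ and $\Lambda'$ is linear in $X$.

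\subsection{Weights}

We give $X$, $\lambda$ and $P$ the weights $1$, $\frac32$ and $2$. The bracket lowers the weight by $3$. Every function in this section is a sum of terms $\tr(L_1L_2)$, where $L_1$ and $L_2$ are fields or nested commutators of fields. The terms of weight less than $4$ are
\begin{equation}
2:\ XX,\qquad \tfrac52:\ \lambda X,\qquad 3:\ PX,\ \lambda\lambda,\ X[X,X],\qquad \tfrac72:\ \lambda P,\ \lambda[X,X]. \label{list}
\end{equation}
We write $\approx$ for equality on the surface $\cG=0$. This surface is invariant under the scaling defined by the weights, so such an equality holds at each weight separately. The surface contains two simple sets of configurations:
\begin{itemize}
\item[(a)] All fields are proportional to one generator.
\item[(b)] For each $p$, either $X_p=0$ or $P_p=0$. In addition $\lambda=\vartheta_1s_1T_1+\vartheta_2s_2T_2$, where $\vartheta_{1,2}$ are Grassmann numbers, $s_{1,2}$ are orthogonal real spinors and $T_{1,2}\in u(n)$.
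\end{itemize}
The quadratic terms in (\ref{list}) are linearly independent on (a), where the cubic terms vanish. The cubic terms are independent on (b). Hence below weight $4$ we may compare coefficients in a weak equality.

At weight $4$ we need the following statement. For $Z$ of weight $3$,
\begin{equation}
\{Z,H_0\}\approx\varphi H_0\quad\Longrightarrow\quad \varphi=0\ \mbox{ and }\ Z=J(\omega)\ \mbox{ for some }\omega. \label{rigid}
\end{equation}
To prove it, we subtract a rotation and write $Z=\tr(\Sigma_{pq}P_pX_q+\frac i2\lambda N\lambda+\frac16C_{pqr}X_pF_{qr})$, with $\Sigma$ symmetric and $N$ and $C$ antisymmetric. The configurations (a) give $\Sigma_{pq}=\frac12\varphi\delta_{pq}$. Setting $P=\lambda=0$ then gives $-\frac12\varphi\tr F_{pq}^2=\frac14\varphi\tr F_{pq}^2$, so $\varphi=0$. What remains is
\begin{equation}
\tr\bigl(C_{pqr}P_pF_{qr}+i\lambda[N,\sigma_p][X_p,\lambda]\bigr)\approx0 .
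\end{equation}
The configurations (b) give $C=0$, and $s_1[N,\sigma_p]s_2=0$ for all orthogonal $s_1$ and $s_2$. Thus $[N,\sigma_p]$ is a multiple of the identity, and it vanishes because it is traceless. By Schur's lemma the antisymmetric matrix $N$ vanishes too.

\subsection{Supersymmetry algebra}

Consider pairs $(d,Z)$, where $d$ is a vector field on the space of $z$ and $Z$ is a function of $z$ and of the phase space. The pair acts as $d+\{\,\cdot\,,Z\}$, so that
\begin{equation}
[(d_1,Z_1),(d_2,Z_2)]=\bigl([d_1,d_2],\ d_1Z_2-d_2Z_1+\{Z_2,Z_1\}\bigr).
\end{equation}
Time evolution is $\bH=(0,H)$.

The transformation (\ref{susy}), combined with the $v$ transformation that restores $Y=cA_0$, is a symmetry of the reduced action. By Noether's theorem it acts, up to a gauge transformation, as a pair $\bQ_\epsilon=(\delta_\epsilon,G_\epsilon)$, where $\delta_\epsilon$ acts only on $z$. To bring this to the usual form of the theorem, let $z$ depend on $\tau$ and add a multiplier term $\pi\dot z$ to the Lagrangian. The new terms in the variation are proportional to $\dot z$ and are cancelled by a variation of $\pi$. The Noether charge is then $\pi\delta_\epsilon z+G_\epsilon$.

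The supersymmetry maps solutions to solutions and commutes with translations of $\tau$. By (\ref{closure}) and (\ref{compact}), two supersymmetries commute into a gauge transformation and a translation of $\tau$ by an amount that depends only on $z$. Therefore
\begin{equation}
[\bH,\bQ_\epsilon]\approx0,\qquad [\bQ_{\epsilon_1},\bQ_{\epsilon_2}]\approx\alpha(z)\bH \label{algebra}
\end{equation}
for some $\alpha(z)$. These relations hold for the generating functions, and not only for their flows. Indeed, if $\Delta=\sum_w\Delta_w$ generates a gauge transformation at every point of $\cG=0$, then $d\Delta=\tr(u\,d\cG)$ there for some $u$. Contracting with the generator of the scaling gives $\sum_ww\Delta_w\approx0$, and hence $\Delta\approx0$.

We now find the form of $G_\epsilon$. If we also count $\psi_0$ as $\frac12$, $\partial_\tau$ as $1$ and $b_\mu$ as $2$, then the Lagrangian has degree $4$ and (\ref{susy}) raises the degree by $\frac12$. All our changes of variables respect this counting, so $G_\epsilon$ has degree $\frac72$. Its terms that contain $\psi_0$ thus have weight at most $3$. At $\psi_0=0$, (\ref{tenD}) is the super Yang-Mills action, and (\ref{susy}) is its usual supersymmetry with $\delta A_M=-i\bar\epsilon\Gamma^{10}\gamma_M\lambda$. So the part of weight $\frac72$ is $Q(\ve)$, where $\ve$ is related to $\epsilon$ by an invertible matrix depending on $z$. We use $\ve$ as the label and write $\bQ(\ve)=(\delta_\ve,G(\ve))$.

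By (\ref{H}), $H/e$ equals $H_0+Q(\kappa)$ plus terms of weight at most $3$. The weight $4$ part of $[\bH,\bQ_\epsilon]\approx0$, together with (\ref{BFSSalg}), shows that the weight $3$ part of $G$ satisfies the hypothesis of (\ref{rigid}). Hence
\begin{equation}
G(\ve)=Q(\ve)+J(\omega(\ve))+W(\chi(\ve))+\frac12R_{pq}(\ve)\tr(X_pX_q), \label{G}
\end{equation}
with coefficients that are linear in $\ve$ and depend on $z$.

The term $Q(\kappa)$ in $H$ is the coupling to a world-line gravitino. We remove it by defining
\begin{equation}
\bH_*=e^{-1}\bH-\bQ(\kappa)=(d_*,H_*). \label{Hstar}
\end{equation}
Since $\Omega_{pq}$ is antisymmetric, (\ref{H}) and (\ref{G}) give
\begin{align}
&H_*=H_0+J(\omega_*)+V,\qquad V=V_3+W(\rho)+\frac12h_{pq}\tr(X_pX_q),\n
&V_3=\tr\Bigl(\frac16f_{pqr}X_pF_{qr}+\frac i8\lambda U\lambda\Bigr). \label{V}
\end{align}
Here $f$ is given by (\ref{flux}). The antisymmetric matrix $U$ and the coefficients $\omega_*$, $\rho$ and $h$ are some functions of $z$.

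By (\ref{algebra}) and the Leibniz rule, the combinations of $\bH$ and $\bQ_\epsilon$ with $z$-dependent coefficients close under the commutator. Thus $[\bH_*,\bQ(\ve)]\approx\varphi\bH_*+\bQ(\ve')$ for constant $\ve$, with some $\varphi$ and $\ve'$ linear in $\ve$. Explicitly,
\begin{equation}
d_*G(\ve)+\{G(\ve),H_*\}-\delta_\ve H_*\approx\varphi H_*+G(\ve'). \label{master}
\end{equation}

\subsection{Field equations}

We solve (\ref{master}) in order of decreasing weight. At weight $4$ it gives $\varphi=0$. Define $\delta'V=\delta_\ve V-\{J(\omega(\ve)),V\}$. On the couplings, $\delta'$ is a derivative along the family plus a rotation. It therefore preserves any $SO(9)$ covariant relation that holds for all $z$.

Let $\ell$ denote an increasing pair or triple of indices. The matrices $\sigma_\ell$ form a basis of the antisymmetric matrices, and we write
\begin{equation}
U=\sum_\ell U_\ell\sigma_\ell,\qquad \fs=\frac16f_{pqr}\sigma_{pqr},\qquad |f|^2=\frac16f_{pqr}f_{pqr}.
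\end{equation}

At weight $\frac72$, (\ref{master}) reads $\{Q(\ve),V_3\}+\{W(\chi),H_0\}=Q(\tilde\ve)$. The spinor $\tilde\ve$ combines $\ve'$ with the rotation of $\ve$ by $\omega_*$. The coefficients of $\lambda P_p$ and of $\lambda F_{qr}$ give
\begin{equation}
\chi_p=\frac14U\sigma_p\ve+\sigma_p\tilde\ve,\qquad
-\frac14U\sigma_{qr}\ve-f_{pqr}\sigma_p\ve-\sigma_q\chi_r+\sigma_r\chi_q=\sigma_{qr}\tilde\ve .
\end{equation}
We eliminate $\chi$ and multiply by $\sigma_r\sigma_q$. For each pair $q\neq r$, with no sum over $q$ and $r$, we get
\begin{equation}
3\tilde\ve=-\frac14(\sigma_r\sigma_qU\sigma_q\sigma_r+\sigma_qU\sigma_q+\sigma_rU\sigma_r)\ve+\sum_pf_{pqr}\sigma_{pqr}\ve .
\end{equation}
The right-hand side must be independent of $q$ and $r$. For a pair $\ell$, the coefficient of $\sigma_\ell\ve$ is $-\frac34U_\ell$ if $q,r\notin\ell$, and $\frac14U_\ell$ otherwise. So $U_\ell=0$. For a triple $\ell$, it is $f_\ell-\frac34U_\ell$ if $q,r\in\ell$, and $\frac14U_\ell$ otherwise. So $U_\ell=f_\ell$. We conclude that
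\begin{equation}
U=\fs,\qquad \chi_p(\ve)=\Bigl(\frac14\fs\sigma_p+\frac1{12}\sigma_p\fs\Bigr)\ve. \label{first}
\end{equation}
Since $\sigma_p\fs\sigma_p=-3\fs$, we also have $\sigma_p\chi_p(\ve)=0$ for all $z$ and $\ve$.

At weight $3$, (\ref{master}) reads
\begin{equation}
\tr\Bigl(i\rho_p\bigl(\sigma_qP_q+\tfrac12\sigma_{qr}F_{qr}\bigr)\ve\,X_p-(i\lambda\sigma_p\ve)(i\lambda\rho_p)+R_{pq}P_pX_q\Bigr)=\delta'V_3+J(\omega')
\end{equation}
for some $\omega'$. The first two terms are $\{Q(\ve),W(\rho)\}$. The symmetric part of the $PX$ terms gives
\begin{equation}
R_{pq}(\ve)=-i\rho_{(p}\sigma_{q)}\ve. \label{R}
\end{equation}
For a triple $\ell$, the $X[X,X]$ terms and the $\lambda\sigma_\ell\lambda$ terms give, respectively,
\begin{equation}
\delta'f_\ell=i\sum_{p\in\ell}\rho_p\sigma_p\sigma_\ell\ve,\qquad
\delta'U_\ell=\frac i2\sum_{p=1}^9\rho_p\sigma_\ell\sigma_p\ve . \label{deltaf}
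\end{equation}
The matrix $\sigma_p$ commutes with $\sigma_\ell$ if $p\in\ell$ and anticommutes otherwise. Hence $\delta'(U_\ell-f_\ell)=-\frac i2\rho_p\sigma_p\sigma_\ell\ve$. This vanishes for every $\ve$ by (\ref{first}), and therefore
\begin{equation}
\sigma_p\rho_p=0. \label{second}
\end{equation}

At weight $\frac52$, (\ref{master}) reads
\begin{equation}
-i\tr\lambda\Bigl(h_{pq}\sigma_q\ve+\frac14\fs\chi_p\Bigr)X_p
=W(\delta'\rho)+W(\chi(\ve'))-W(d_*\chi)-\{W(\chi),J(\omega_*)\}.
\end{equation}
Each term on the right is $W$ of a vector-spinor whose contraction with $\sigma_p$ vanishes. Thus $h_{pp}\ve=-\frac14\sigma_p\fs\chi_p=-\frac1{16}(\sigma_p\fs^2\sigma_p-\fs^2)\ve$. The matrix $\fs^2$ is the sum of $-|f|^2$ and a matrix $\Xi$ of rank four in the Clifford algebra, and $\sigma_p\Xi\sigma_p=\Xi$. We obtain
\begin{equation}
h_{pp}=\frac12|f|^2. \label{third}
\end{equation}
By (\ref{first}), $H_0+V$ has the form (\ref{Hwave}), and (\ref{second}) and (\ref{third}) are the equations (\ref{sugra}).

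We can now read off the remaining couplings from $H_*=H/e-G(\kappa)$. Using (\ref{H}), (\ref{first}) and (\ref{R}), we find
\begin{align}
\rho_p&=\Omega_{qp}\sigma_q\kappa-(i\xi_p\zeta^\mu)\zeta_\mu-\Bigl(\frac14\fs\sigma_p+\frac1{12}\sigma_p\fs\Bigr)\kappa,\n
h_{pq}&=\Omega_{rp}\Omega_{rq}-(i\xi_p\zeta^\mu)(i\xi_q\zeta_\mu)+i\rho_{(p}\sigma_{q)}\kappa. \label{rhoh}
\end{align}
The couplings $f$, $\rho$ and $h$ are homogeneous in $\psi_0$ of degrees $2$, $3$ and $4$, and they are smooth on the domain (\ref{domain}).

As an example, take $k_\mu=(1,0,0)$ and $k^I$ parallel to $x_0^I$. This includes (\ref{boost}) with $\hat x_0^i=0$, for which $c^2=g^2$. With $\Theta=g^{-4/3}\psi_0$, we have $\eta^0=(\frac12\sigma_{12}-c)\Theta$ and $\eta_p=-\frac12\sigma_{12}\sigma_p\Theta$, and (\ref{flux}) gives
\begin{equation}
f_{12i}=\frac i3(1+c^2)\,\Theta\sigma_{12i}\Theta\neq0. \label{nonzero}
\end{equation}

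The example also provides a check of (\ref{third}), on which the proof does not depend. Let $\alpha_m$ and $\beta_m$ be the sums of $(i\Theta\sigma_\ell\Theta)^2$ over the pairs and over the triples, respectively, that have $m$ indices in $\{1,2\}$. The Fierz identity gives $\alpha_0=-\alpha_1-\alpha_2$, $\beta_0=-5\alpha_2$, $\beta_1=8\alpha_2-\alpha_1$ and $\beta_2=\alpha_1-3\alpha_2$. With $\alpha_c=c^2(\alpha_1+2\alpha_2)$, one finds
\begin{equation}
\Omega_{pq}\Omega_{pq}=\frac{7\alpha_2+5\alpha_c}{18},\qquad
(i\xi_p\zeta^\mu)(i\xi_p\zeta_\mu)=\frac{11\alpha_2+\alpha_c}{9},\qquad
|f|^2=\frac{\alpha_c-5\alpha_2}{3}.
\end{equation}
The first quantity minus the second is half of the third, as (\ref{third}) and (\ref{rhoh}) require.

\section{Exact DLCQ}

\subsection{Equivalence to matrix theory on a plane wave}

It remains to show that $\bH_*$ describes the same dynamics as $\bH$. Fix $z$, and let $z(t)$ be the integral curve of $d_*$ with $z(0)=z$. The field $d_*$ leaves $\psi_0$ constant and is quadratic in $\psi_0$. Since $\psi_0$ has only sixteen Grassmann components, $z(t)$ is a polynomial in $t$ and stays in the domain (\ref{domain}). Along this curve we have $-\bQ(\kappa)=\bQ_{\epsilon(t)}$ for a definite function $\epsilon(t)$, which vanishes at $\psi_0=0$.

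Let $\Phi_t$ be the flow of $\bQ_{\epsilon(t)}$. It is a gauge covariant canonical map from the phase space at $z$ to that at $z(t)$. Its time-ordered expansion terminates, so it is polynomial in $X$, $P$, $\lambda$ and $t$. By (\ref{algebra}) it commutes with the flow of $\bH$, up to gauge transformations. Hence, if $\gamma(\tau)$ is a solution for $H(z)$, then
\begin{equation}
\Phi_t\bigl(\gamma(\tau(t))\bigr),\qquad \frac{d\tau}{dt}=\frac1{e(z(t))}, \label{map}
\end{equation}
is a solution for the Hamiltonian $H/e+G_{\epsilon(t)}=H_*$ evaluated at $z(t)$. This correspondence is invertible. Finally we remove $J(\omega_*)$ by a time-dependent $SO(9)$ rotation that equals the identity at $t=0$. It is polynomial in $t$ because $\omega_*$ is quadratic in $\psi_0$, and it preserves the covariant relations (\ref{first}), (\ref{second}) and (\ref{third}). We have thus obtained (\ref{Hwave}) and (\ref{sugra}). The couplings are (\ref{flux}) and (\ref{rhoh}), evaluated at $z(t)$ and rotated.

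The same construction works for the Weyl ordered operators. The generators of (\ref{shift}) and of the rotation are quadratic, so these two maps preserve Weyl ordering. For $\Phi_t$, consider $\{G_\epsilon,H\}-\delta_\epsilon H\approx0$. Its terms of weight less than $4$ vanish identically. By (\ref{BFSSalg}) and (\ref{G}), the other terms equal $\tr(\Lambda\cG)$, with $\Lambda$ linear in $X$ and $\lambda$, plus a multiple of $H_0$, which must be zero.

The only possible quantum correction to the bracket is a triple contraction, because $G_\epsilon$ is at most cubic. It would pair the $\lambda XX$ term of $G_\epsilon$ with a $\lambda PP$ term of $H$, and (\ref{H}) has no such term. We can also move $\cG$ to the right of $\Lambda$, because the structure constants are traceless. Therefore
\begin{equation}
[\hat G_\epsilon,\hat H]=i\hbar\,\delta_\epsilon\hat H
\end{equation}
on smooth gauge invariant wave functions. Let $\hat\Phi_t$ be the time-ordered exponential of $-\frac i\hbar\int_0^t\hat G_{\epsilon(t')}dt'$, which is a finite sum. It follows that $\hat\Phi_t\hat H(z)\hat\Phi_t^{-1}=\hat H(z(t))$ on these wave functions. So (\ref{map}), with $\hat\Phi_t$ in place of $\Phi_t$, also maps the two Schr\"odinger equations into each other.

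The couplings in (\ref{Hwave}) are those of matrix theory on the background
\begin{align}
&ds^2=-2dx^+dx^--h_{pq}(x^+)x^px^q(dx^+)^2+dx^pdx^p,\n
&F_{(4)}=\frac16f_{pqr}(x^+)\,dx^+\wedge dx^p\wedge dx^q\wedge dx^r,\qquad
\Psi=\rho_p(x^+)x^p\,dx^+,\quad \Gamma^+\rho_p=0, \label{wave}
\end{align}
with $x^+=t$, up to the orientation and the normalization of the gravitino $\Psi$. See \cite{BMN, CLP} for the bosonic couplings and \cite{DNP} for the gravitino vertex. Waves of this type in eleven-dimensional supergravity \cite{CJS} go back to \cite{Hull}.

To find their field equations, we count boost charge, where a lower $+$ index has charge $1$. The fields $F_{+pqr}$, $\Psi_+$ and $g_{++}$ have charges $1$, $\frac32$ and $2$. Derivatives cannot lower the charge, since nothing depends on $x^-$. The three-form, gravitino and Einstein equations have components of charge at most $1$, $\frac32$ and $2$. Hence the only nonlinear term that survives is the square of $F_{(4)}$ in the $++$ Einstein equation.

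The linear three-form equation holds identically. The linear gravitino equation is $\sigma_p\rho_p=0$. The Einstein equation is $R_{++}=h_{pp}=\frac1{12}f_{pqr}f_{pqr}$. Thus (\ref{sugra}) states that (\ref{wave}) solves the full supergravity equations.

\subsection{Deviation from BFSS matrix theory}

In the DLCQ (\ref{boost}), $\psi_0=T^{-2}\hat\psi_0$, and $x_0$ tends to an interior point of (\ref{domain}). At fixed $t$ we therefore have
\begin{equation}
f=O(T^{-4}),\qquad \rho=O(T^{-6}),\qquad h=O(T^{-8}).
\end{equation}
This reproduces the limit found in \cite{Sato}, and improves the relative error from $O(T^{-1})$ to $O(T^{-4})$. By (\ref{nonzero}) and continuity, $T^4f(0)$ has a nonzero limit.

We show that this flux cannot be removed by any transformation $\exp\{\,\cdot\,,Z\}$, where $Z$ is a gauge invariant polynomial in $X$, $P$, $\lambda$ and $t$ that vanishes at $\psi_0=0$. Some restriction of this kind is needed, since unrestricted time-dependent canonical maps relate any two Hamiltonians.

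Suppose that such a map takes (\ref{Hwave}) to $H_0$. The difference $H_{\rm wave}-H_0$ has no term linear in $\psi_0$. So the part of $Z$ linear in $\psi_0$ generates a symmetry of $H_0$, and we can factor it out. The quadratic part $Z_2$ must then satisfy $\partial_tZ_2+\{Z_2,H_0\}\approx V_3$, up to a sign and a function of $t$, with $V_3$ evaluated at $t=0$. By the weight counting we may take $Z_2=\sum_jt^jZ^{(j)}$, where $Z^{(j)}$ has weight $j+2$. Then
\begin{equation}
\{Z^{(0)},H_0\}+Z^{(1)}\approx V_3,\qquad \{Z^{(j)},H_0\}\approx-(j+1)Z^{(j+1)}\quad(j\geq1). \label{chain}
\end{equation}

Choose a triple $\ell$ and $su(2)$ generators with $[T_1,T_2]=T_3$ and cyclic. We set the three matrices labelled by $\ell$ equal to $y(t)T_1$, $y(t)T_2$ and $y(t)T_3$, and the other $X_p$ and $\lambda$ to zero. This is a solution for $H_0$ if $\ddot y=-2y^3$, so $y$ oscillates periodically between two values $\pm y_0\neq0$.

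On this solution $Z^{(1)}$ is periodic, and by (\ref{chain}) it is a polynomial in $t$. Hence it is constant. The invariant $Z^{(0)}$ of weight $2$ is proportional to $y^2$, so its time derivative vanishes at the turning points. The first equation of (\ref{chain}) then says that $V_3=f_\ell(0)\,y^3\tr T_1^2$ takes the same value at $y=y_0$ and at $y=-y_0$. Thus $f_\ell(0)=0$ for every $\ell$, which contradicts (\ref{nonzero}). The order $T^{-4}$ is therefore optimal within this class of transformations.

\subsection{Remarks}

The equivalence holds for each value of the singlets, so the integral over $x_0$ and $\psi_0$ in the domain (\ref{domain}) is an integral over solutions of supergravity. We have not evaluated this integral. The fields of the wave are nilpotent, because they are built from $\psi_0$. The equivalence is local in time: on the dual circle it carries the periodic boundary condition into one twisted by $\Phi_t$ and the rotation.

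All 32 supersymmetries have a simple meaning at finite $T$. The dynamical ones map one wave to another, as in (\ref{deltaf}). The $u(1)$ part of (\ref{Hwave}) is quadratic and decouples, so adding any solution of its linear equations is a symmetry. The sixteen fermionic solutions give the kinematical supersymmetries.

We have not used the identification, made in \cite{Sato}, of the commutators of the 32 transformations with the eleven-dimensional supersymmetry algebra. That identification needs a qualification. The kinematical transformations commute with each other, so they would span a sixteen-dimensional space $L$ of spinors with $\bar\epsilon_1\Gamma^A\epsilon_2=0$ for $A=0,\dots,10$. Then $\Gamma^AL=L^\perp$ for every $A$, so $L$ would be invariant under all $\Gamma^{AB}$. This contradicts the irreducibility of the spinor representation. The missing generator is the light-cone momentum, which appears after compactification as a central term in the Poisson bracket of two kinematical charges \cite{BSS}.

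\end{document}
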